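\documentclass[10pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[a4paper,margin=1.2in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\p}{\partial}
\newcommand{\diag}{\operatorname{diag}}

\title{A short proof of blow-up for the 3D Euler equations\\
with uniform $C^{1,\frac12-\epsilon}\cap L^2$ force}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give an elementary proof of the theorem of C\'ordoba and Mart\'inez-Zoroa
that the 3D incompressible Euler equations can blow up in finite time under a
force that stays bounded in $C^{1,\frac12-\epsilon}\cap L^2$. The velocity and
the pressure are sums of compactly supported layers given by closed formulas.
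The velocity of each layer is exactly linear on the support of the next one, so
the force can be computed by hand and bounded with one lemma about functions of
one variable. The proof needs no Biot--Savart law, no nonlinear flow maps and no
correction terms. A single solution works for every $\epsilon>0$. It starts from
rest and is smooth except at one point of space-time.
\end{abstract}

\section{Introduction}

We study the forced incompressible Euler equations in $\R^3$,
\begin{equation}\label{Euler}
\p_t u+(u\cdot\nabla)u+\nabla p=f,\qquad \nabla\cdot u=0,
\end{equation}
for a velocity $u(x,t)$, a pressure $p(x,t)$ and an external force $f(x,t)$.
When the initial velocity and the force are bounded in $C^{1,\alpha}\cap L^2$,
with $0<\alpha<1$, a unique solution exists in that class for a short time. This
theory goes back to Lichtenstein and Gunther; see \cite{MB} for a modern account,
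and \cite{BKM} for the continuation criterion in terms of the vorticity. The
blow-up problem asks whether the solution can leave the class in finite time
while the force remains in it.

Elgindi \cite{E} and Elgindi, Ghoul and Masmoudi \cite{EGM} answered this
question for small $\alpha$, by means of self-similar axisymmetric flows. Chen
and Hou \cite{CH} treated smooth data in a domain with boundary, with computer
assistance. C\'ordoba, Mart\'inez-Zoroa and Zheng \cite{CMZ1} found a different
route to $C^{1,\alpha}$ singularities, based on infinitely many nested regions
of vorticity.

The result that concerns us is due to C\'ordoba and Mart\'inez-Zoroa \cite{CM}.
For each $\epsilon>0$ they built a solution that lies in $C^{3,\frac12}\cap L^2$
until it blows up, with a force uniformly bounded in
$C^{1,\frac12-\epsilon}\cap L^2$. It is a cascade of oscillating layers, each of
which is amplified by the hyperbolic flow of the previous one. The method was
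later applied to the hypodissipative Navier--Stokes equations \cite{CMZ2}, the
porous media equation \cite{CMipm} and the Boussinesq system \cite{CLM}.
Introductions to it can be found in \cite{CFM,L}.

In 2026 the cascade method led to much stronger theorems. Alp\"oge and
Buckmaster obtained blow-up with a smooth force for the Boussinesq and Euler
equations \cite{AB1,AB2}. Blow-up from smooth data with no force was established
by OpenAI in $\R^3$ \cite{O} (see Zheng's exposition \cite{Z}), by Alp\"oge,
Buckmaster and Coiculescu on the torus \cite{ABC}, and by Shao, Wei and Zhang for
axisymmetric flows \cite{SWZ}. These works do not offer a shortcut to the theorem
of \cite{CM}. To make the force smooth one corrects the layers to higher and
higher order, and to remove it \cite{O,SWZ} also solve a nonlinear problem in
Gevrey classes at each stage.

The purpose of this paper is to prove the theorem of \cite{CM} by a short direct
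computation. We keep its mechanism and its exponent $\frac12$, and we do not
recover the stronger results just mentioned. The proof is self-contained and uses
only calculus and elementary properties of H\"older norms.

\subsection{The main blow-up result}

\begin{theorem}\label{main}
There exist continuous $u,p,f$ on $\R^3\times[0,1]$, vanishing for $|x|\ge1$ and
with $u(\cdot,0)=0$, such that:
\begin{enumerate}
\item $u,p,f$ are $C^\infty$ and satisfy \eqref{Euler} away from the point
$(x,t)=(0,1)$;
\item $f\in C([0,1];C^{1,\alpha}(\R^3))$ for every $0<\alpha<\frac12$;
\item $\displaystyle\lim_{t\to1}\int_0^t\|\nabla u(\cdot,s)\|_{L^\infty}\,ds=\infty$.
\end{enumerate}
In particular, for every $\epsilon>0$ the force is uniformly bounded in
$C^{1,\frac12-\epsilon}\cap L^2$, and $u(\cdot,t)\in C^{3,\frac12}\cap L^2$ for
$0\le t<1$.
\end{theorem}

\begin{remark}
This contains \cite[Theorem 1.1]{CM}, with $T=1$. Smoothness before the blow-up
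time and the use of one force for all $\alpha<\frac12$ are announced without
proof in \cite[Remarks 1 and 3]{CM}. We will also see that
$u\in C([0,1];C^\gamma)$ for every $\gamma<1$, and that the vorticity blows up.
\end{remark}

\begin{remark}
If a divergence-free force is wanted, replace $f$ by
$f-\nabla\Delta^{-1}\nabla\cdot f$ and $p$ by $p-\Delta^{-1}\nabla\cdot f$. The
velocity does not change. The new force is still uniformly bounded in
$C^{1,\alpha}\cap L^2$, because $\nabla^2\Delta^{-1}$ is bounded on that space
for $0<\alpha<1$ (see \cite[Chapter 4]{MB}).
\end{remark}

\subsection{Ideas of the proof}

Consider an incompressible linear flow $(a_1x_1,a_2x_2,a_3x_3)$ with
time-dependent coefficients. Let $L_j(t)$ be the factor by which it stretches the
$j$-th axis, normalized by $L_j(1)=1$, and let $y_j=Mx_j/L_j$ for $j=2,3$. Adding
the cellular flow
\begin{equation}\label{cell}
w=\frac{\sigma(t)}{M}\big(0,\;L_2\sin y_2\cos y_3,\;-L_3\cos y_2\sin y_3\big)
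\end{equation}
gives an exact solution of the Euler equations, provided that
$\sigma(L_2^2+L_3^2)$ is constant. This solution is a sum of two Kelvin waves
with wave vectors of equal length, in the classical setting of \cite{CC}. If the
linear flow compresses $x_2$ and leaves $x_3$ almost unchanged, then $\sigma$
grows like $L_2^{-2}$. Near the origin $w\approx\sigma(0,x_2,-x_3)$, which is
again a flow of this kind with the axes permuted. So we can iterate.

To carry out the iteration we take a large $N$ and $M\approx N^2$, and we modify
\eqref{cell} in three ways.
\begin{itemize}
\item We switch $w$ on when $L_2\approx N$. At that time it has $1/N$ of its
final size.
\item We cut it off in $x_1$, and after about $N$ periods in $y_2$ and $y_3$.
\item We replace $\sin s$ by $s$ for $|s|\lesssim N^{-2}$. This makes $w$
\emph{exactly} linear near the origin, and we place the next layer in that region.
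\end{itemize}
Each change produces an error of relative size $1/N$. It therefore costs a force
of size about $M^\alpha/N\approx N^{2\alpha-1}$ in $C^{1,\alpha}$, which is small
when $\alpha<\frac12$.

The cascade, the products of sines, the first two modifications and the cyclic
permutation of the axes all come from \cite{CM}; see also \cite{CMZ2}. Transport
by the diagonal linear part of the earlier layers is used as an approximation in
\cite{CLM,L}. To the best of our recollection, profiles that are exactly linear
near zero already appear, for plane waves, in \cite{AB1,AB2}, and we do not claim
that device.

Our observation is that the device also works for the cellular flow, although
\eqref{cell}, unlike a plane wave, is not a solution for an arbitrary profile. If
the sine is replaced by a function $S$, the nonlinear term is still a gradient as
long as $(S')^2-SS''$ is constant. This expression equals $1$ both for
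$S=\sin s$ and for $S=s$, and it is cheap to pass from one to the other. Once the
earlier layers are exactly linear, we can write down the velocity and the
pressure of the new layer and simply differentiate them. This replaces the
estimates in \cite[Sections 3 and 4]{CM} for the flow map, for the Biot--Savart
integral and its decay, and for the interactions between layers.

\subsection{Outline of the paper}

Section~\ref{sec:prelim} fixes the notation. Section~\ref{sec:profile} constructs
the profile $S$. In Section~\ref{sec:layer} we define one layer and bound the
force it requires. In Section~\ref{sec:sum} we add up the layers and prove
Theorem~\ref{main}.

\section{Preliminaries and notation}\label{sec:prelim}

\subsection{Cutoffs and norms}

Fix $\chi\in C_c^\infty((-1,1))$ with $0\le\chi\le1$ and $\chi=1$ on
$[-\frac12,\frac12]$. The letter $C$ denotes constants that depend only on
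$\chi$. For $K>0$ we write $Q(K)=[-2/K,2/K]^3$.

Norms are taken in the space variables, and we abbreviate
$\|\phi\|=\|\phi\|_{C^{1,1/2}}$. We use the product and interpolation
inequalities
\begin{equation}\label{holder}
\|\phi\psi\|\le C\|\phi\|\,\|\psi\|,\qquad
\|\phi\|\le C\|\phi\|_{C^1}^{1/2}\|\phi\|_{C^2}^{1/2}.
\end{equation}
If $\Lambda$ is a linear map of norm at most $m$, with $m\ge1$, then
\begin{equation}\label{scaling}
\|\phi\circ\Lambda\|_{C^\gamma}\le Cm^{\gamma}\|\phi\|,\qquad
\|\phi\circ\Lambda\|_{C^{1,\alpha}}\le Cm^{1+\alpha}\|\phi\|
\end{equation}
for $0<\gamma<1$ and $0<\alpha\le\frac12$.

\subsection{Adding a layer to a forced solution}\label{sec:add}

Suppose that $(u,p)$ is a smooth solution of \eqref{Euler} with force $f$, and
that $u(x,t)=A(t)x$ on a cube $Q$. Let $w$ and $q$ be smooth and supported in
$Q$, with $\nabla\cdot w=0$. Then $(u+w,p+q)$ solves \eqref{Euler} with force
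$f+g$, where
\begin{equation}\label{residual}
g=\p_tw+(Ax\cdot\nabla)w+Aw+(w\cdot\nabla)w+\nabla q.
\end{equation}
The values of $u$ outside $Q$ play no role, and $g$ is supported in $Q$.

\section{The modified sine profile}\label{sec:profile}

The functions $S$, $P$ and $H$ below will take the place of $\sin$, $\cos$ and $1$.

\begin{lemma}\label{profile}
For every $N\ge2$ there are smooth functions $S,P,H$ on $\R$, supported in
$[-N,N]$, such that $S(s)=s$ for $|s|\le\frac12N^{-2}$ and, with
$W=(S')^2-SS''$,
\begin{gather}
\|S\|+\|S'\|+\|P\|+\|H\|\le C,\label{bounded}\\
\|S'-P\|+\|S+P'\|+\|W-H\|+\|H'\|\le C/N.\label{small}
\end{gather}
\end{lemma}

\begin{proof}
Let $\delta=N^{-2}$, $h(s)=\chi(s/N)$ and $r(s)=\chi(s/\delta)(s-\sin s)$, and
define
\[
S=h\sin s+r,\qquad P=h\cos s,\qquad H=h^2.
\]
These functions are supported in $[-N,N]$, and $S(s)=s$ for $|s|\le\delta/2$.
Also $\|h\|\le C$ and $\|h'\|+\|h''\|\le C/N$.

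The function $r$ is supported in $[-\delta,\delta]$, and
$|r^{(k)}|\le C\delta^{3-k}$ for $0\le k\le4$. On that interval $|S|\le C\delta$
and $|S'|+|S''|\le C$. Hence each of $r$, $r'$ and $Sr''$ has $C^1$ norm at most
$C\delta$ and $C^2$ norm at most $C$. By interpolation,
\[
\|r\|+\|r'\|+\|Sr''\|\le C\delta^{1/2}=C/N.
\]
This gives \eqref{bounded}. Write $\phi\simeq\psi$ when $\|\phi-\psi\|\le C/N$.
By the product inequality,
\[
S\simeq h\sin s\simeq-P',\qquad S'\simeq h\cos s=P,\qquad H'=2hh'\simeq0,
\]
\[
SS''=S\,(h\sin s)''+Sr''\simeq-h^2\sin^2s.
\]
In particular $W\simeq h^2\cos^2s+h^2\sin^2s=H$, and \eqref{small} follows.
\end{proof}

\section{Bounds for a single layer}\label{sec:layer}

\begin{proposition}\label{layer}
Let $K\ge1$ and $N\ge8K$. Let $A(t)=\diag(a_1,a_2,a_3)$ be smooth and trace-free
on $I=[t_0,1]$, and set
\[
L_j(t)=\exp\Big(-\int_t^1a_j(s)\,ds\Big),\qquad
\sigma(t)=\frac{K\,\chi(L_2/N)}{L_2^2+L_3^2}.
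\]
Assume that $L_2(t_0)>N$ and that, on $I$,
\begin{equation}\label{hyp}
|a_j|\le K\quad(j=1,2,3),\qquad a_2\le0,\qquad \tfrac12\le L_3\le2.
\end{equation}
Then $0\le\sigma\le K$, and there are smooth $w,q$ on $\R^3\times I$, vanishing
for $t$ near $t_0$, such that for all $t\in I$:
\begin{enumerate}
\item[(i)] $\nabla\cdot w=0$, and $w$ and $q$ are supported in $Q(K)$;
\item[(ii)] $w=\sigma(t)\,(0,x_2,-x_3)$ on $Q(N^5)$;
\item[(iii)] $\|w\|_{C^\gamma}+\|q\|_{C^\gamma}\le CKN^{2\gamma-2}$ for
$0<\gamma<1$;
\item[(iv)] the force \eqref{residual} satisfies
$\|g\|_{C^{1,\alpha}}\le CK^3N^{2\alpha-1}$ for $0<\alpha<\frac12$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $M=KN^2$ and
\[
y_1=\frac{Kx_1}{L_1},\qquad y_2=\frac{Mx_2}{L_2},\qquad y_3=\frac{Mx_3}{L_3},
\qquad \zeta=\chi(y_1).
\]
For the functions of Lemma~\ref{profile}, a subscript $j$ means evaluation at
$y_j$; for example $S_3'=S'(y_3)$. Put
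\[
\mu=-\frac{d}{dt}(\sigma L_3^2),\qquad
\nu=\frac{d}{dt}(\sigma L_2^2+\sigma L_3^2)=Ka_2\frac{L_2}{N}\chi'(L_2/N),
\]
and define
\begin{align}
w&=\frac{\sigma\zeta}{M}\big(0,\;L_2S_2S_3',\;-L_3S_2'S_3\big),\label{w}\\
q&=\frac{\mu\zeta}{M^2}P_2P_3
-\frac{\sigma^2\zeta^2}{2M^2}\big(L_2^2S_2^2H_3+L_3^2S_3^2H_2\big).\label{q}
\end{align}

\emph{Step 1: the coefficients.} Near any time at which $L_2\ge N$, and in
particular near $t_0$, we have $\sigma=0$. Then $w=q=g=0$ and there is nothing to
prove. So we fix a time at which $L_2\le N$.

We have $L_2\ge1$ because $a_2\le0$, and $L_1L_2L_3=1$ because $A$ is trace-free.
Thus $\frac1{2N}\le L_1\le2$, and $x\mapsto y$ is a diagonal map with entries at
most $2M$. Since
\[
\mu=-\nu\,\frac{L_3^2}{L_2^2+L_3^2}
+2K\chi(L_2/N)\,(a_2-a_3)\frac{L_2^2L_3^2}{(L_2^2+L_3^2)^2},
\]
we obtain, for $j=2,3$,
\begin{equation}\label{coef}
0\le\sigma\le K,\qquad \sigma L_j^2\le K,\qquad \frac1{L_j}\le2,\qquad
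\frac{|\nu|}{L_2}\le\frac{CK^2}{N},\qquad |\mu|\le CK^2.
\end{equation}

\emph{Step 2: proof of (i)--(iii).} We have
$\p_2w_2=\sigma\zeta S_2'S_3'=-\p_3w_3$, so $\nabla\cdot w=0$. On the supports of
$w$ and $q$ we have $|y_1|\le1$ and $|y_2|,|y_3|\le N$. There
$|x_1|\le L_1/K\le2/K$ and $|x_j|\le NL_j/M\le1/K$ for $j=2,3$, which proves (i).

If $x\in Q(N^5)$, then $|y_j|\le4MN^{-5}\le\frac12N^{-2}$ for $j=1,2,3$. Hence
$\zeta=1$, and $S_j=y_j$ and $S_j'=1$ for $j=2,3$. This proves (ii).

By \eqref{bounded} and \eqref{coef}, $w$ and $q$ have norm $\|\cdot\|$ at most
$CK/M$ as functions of $y$. Now (iii) follows from \eqref{scaling}.

\emph{Step 3: the force.} Since $\frac{d}{dt}L_j=a_jL_j$, the operator
$\p_t+Ax\cdot\nabla$ annihilates $y_1$, $y_2$ and $y_3$. Also
$(\frac{d}{dt}+a_j)(\sigma L_j)=L_j^{-1}\frac{d}{dt}(\sigma L_j^2)$. Therefore
\[
\p_tw+(Ax\cdot\nabla)w+Aw
=\frac{\zeta}{M}\Big(0,\;\frac{\mu+\nu}{L_2}S_2S_3',\;\frac{\mu}{L_3}S_2'S_3\Big).
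\]
Next, $w\cdot\nabla=\sigma\zeta\,(S_2S_3'\,\p_{y_2}-S_2'S_3\,\p_{y_3})$, so
\[
(w\cdot\nabla)w
=\frac{\sigma^2\zeta^2}{M}\big(0,\;L_2S_2S_2'W_3,\;L_3S_3S_3'W_2\big).
\]
Adding the gradient of \eqref{q}, we find
\begin{align*}
Mg_1&=\frac{\chi'(y_1)}{N^2L_1}
\Big[\mu P_2P_3-\sigma^2\zeta\big(L_2^2S_2^2H_3+L_3^2S_3^2H_2\big)\Big],\\
Mg_2&=\frac{\mu\zeta}{L_2}\Big[S_2(S'-P)_3+(S+P')_2P_3\Big]
+\sigma^2\zeta^2\Big[L_2S_2S_2'(W-H)_3-\frac{L_3^2}{2L_2}S_3^2H_2'\Big]
+\frac{\nu\zeta}{L_2}S_2S_3',\\
Mg_3&=\frac{\mu\zeta}{L_3}\Big[S_3(S'-P)_2+(S+P')_3P_2\Big]
+\sigma^2\zeta^2\Big[L_3S_3S_3'(W-H)_2-\frac{L_2^2}{2L_3}S_2^2H_3'\Big].
\end{align*}

\emph{Step 4: proof of (iv).} Regard these expressions as functions of $y$. By
\eqref{coef}, the coefficients $\mu$, $\mu/L_j$, $\sigma^2L_i^2$ and
$\sigma^2L_i^2/L_j$, with $i,j\in\{2,3\}$, are at most $CK^2$ in absolute value.
Moreover, every term gains a factor $C/N$. In $Mg_1$ it comes from
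$1/(N^2L_1)\le2/N$. In the last term of $Mg_2$ it comes from
$|\nu|/L_2\le CK^2/N$. Each remaining term contains one of the four functions in
\eqref{small}. All other factors are bounded in the norm $\|\cdot\|$, by
\eqref{bounded}.

The product inequality now gives $\|Mg\|\le CK^2/N$ in the variable $y$.
Returning to $x$ by \eqref{scaling},
\[
\|g\|_{C^{1,\alpha}}\le CM^{1+\alpha}\frac{K^2}{MN}
=CK^{2+\alpha}N^{2\alpha-1}\le CK^3N^{2\alpha-1}.\qedhere
\]
\end{proof}

\section{Constructing the solution}\label{sec:sum}

We choose the parameters
\[
N_n=2^{n!},\qquad K_n=N_{n-1}^5,\qquad \tau_n=K_{n-1}^{-1/2},\qquad
I_n=[1-\tau_n,1],\qquad Q_n=Q(K_n).
\]
Fix a multiple $n_0$ of $3$ such that, for all $n\ge n_0$,
\begin{equation}\label{param}
N_n\ge8K_n,\qquad K_n\ge32K_{n-1},\qquad K_{n-1}\tau_{n+1}\le\tfrac14,\qquad
K_{n-1}\tau_n>16\log N_n.
\end{equation}
These hold for large $n$ because $K_n=2^{5(n-1)!}$; in fact one can take $n_0=6$.
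Let $E_n$ be the diagonal matrix with entries $0,1,-1$ in positions $n,n+1,n+2$,
counted modulo $3$.

We construct smooth $w^{(n)},q^{(n)},g^{(n)}$ on $\R^3\times[0,1]$, for
$n\ge n_0$, with two properties. First, their sums over $n_0,\dots,n$, which we
call $u^{(n)},p^{(n)},f^{(n)}$, solve \eqref{Euler}. Second, there is a smooth
function $\sigma_n$ on $[0,1]$ such that
\begin{equation}\label{ind}
w^{(n)}=\sigma_n(t)E_nx\ \text{ on }Q_{n+1}\times[0,1],\qquad
0\le\sigma_n\le K_n,\qquad \sigma_n\ge K_n/8\ \text{ on }I_{n+1}.
\end{equation}

\medskip\noindent\emph{The first layer.} Take
\[
\sigma_{n_0}(t)=K_{n_0}\chi(1-t),\qquad
w^{(n_0)}=\sigma_{n_0}(t)\,\nabla\times\big(0,0,x_1x_2\chi(|x|)\big),\qquad
q^{(n_0)}=0,
\]
and let $g^{(n_0)}=\p_tw^{(n_0)}+(w^{(n_0)}\cdot\nabla)w^{(n_0)}$. These fields
vanish for $|x|\ge1$ and at $t=0$. For $|x|<\frac12$ we have
$w^{(n_0)}=\sigma_{n_0}(x_1,-x_2,0)$, so \eqref{ind} holds.

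\medskip\noindent\emph{The inductive step.} Let $n>n_0$, and suppose that the
previous layers have been built. Relabel the coordinates cyclically so that
$E_n=\diag(0,1,-1)$ and $E_{n-1}=\diag(1,-1,0)$. By \eqref{ind},
$u^{(n-1)}=A(t)x$ on $Q_n$, where
\[
A=\diag(a_1,a_2,a_3)=\sigma_{n-1}E_{n-1}+\sum_{m=n_0}^{n-2}\sigma_mE_m.
\]
The entries of the last sum are at most $2K_{n-2}\le K_{n-1}/16$ in absolute
value. Hence, on $I_n$,
\begin{equation}\label{strain}
a_1\ge\frac{K_{n-1}}{16},\qquad a_2\le-\frac{K_{n-1}}{16},\qquad
|a_3|\le2K_{n-2},\qquad |a_j|\le2K_{n-1}\le K_n.
\end{equation}
By \eqref{param}, it follows that
\[
|\log L_3|\le2K_{n-2}\tau_n\le\tfrac12\ \text{ on }I_n,\qquad
\log L_2(1-\tau_n)\ge\frac{K_{n-1}\tau_n}{16}>\log N_n.
\]
So Proposition~\ref{layer} applies with $K=K_n$, $N=N_n$ and $I=I_n$. Let
$w^{(n)},q^{(n)},g^{(n)},\sigma_n$ be the resulting $w,q,g,\sigma$, extended by
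zero to $t<1-\tau_n$. They are smooth, and the first three are supported in
$Q_n\times I_n$. By Section~\ref{sec:add}, the new sums solve \eqref{Euler}.

Since $Q(N_n^5)=Q_{n+1}$, the proposition gives the first two claims in
\eqref{ind}. On $I_{n+1}$ we have $\log L_2\le2K_{n-1}\tau_{n+1}\le\frac12$. Thus
$L_2,L_3\le2$ and $\chi(L_2/N_n)=1$ there, and so $\sigma_n\ge K_n/8$. This
closes the induction.

\begin{proof}[Proof of Theorem~\ref{main}]
Define
\[
u=\sum_{n\ge n_0}w^{(n)},\qquad p=\sum_{n\ge n_0}q^{(n)},\qquad
f=\sum_{n\ge n_0}g^{(n)}.
\]
Every term vanishes for $|x|\ge1$ and at $t=0$. The sets $Q_n\times I_n$ shrink
to the point $(0,1)$, so near any other point the sums are finite. This proves
the first assertion of the theorem.

For $0<\alpha<\frac12$, part (iv) of Proposition~\ref{layer} gives
\[
\sum_{n>n_0}\ \sup_{0\le t\le1}\|g^{(n)}\|_{C^{1,\alpha}}
\le C\sum_{n>n_0}2^{15(n-1)!-(1-2\alpha)n!}<\infty.
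\]
Hence $f\in C([0,1];C^{1,\alpha})$. In the same way, part (iii) shows that
$u,p\in C([0,1];C^\gamma)$ for every $0<\gamma<1$. The $L^2$ bounds follow from
the compact support.

Finally, let $n>n_0$ and $t\in I_n\setminus I_{n+1}$, so that $u=u^{(n)}$ at time
$t$. In the coordinates of the $n$-th step, the first component of $w^{(n)}$ is
zero. By \eqref{strain}, $\p_1u_1(0,t)=a_1(t)\ge K_{n-1}/16$. Since
$\tau_{n+1}\le\tau_n/2$,
\[
\int_{I_n\setminus I_{n+1}}\|\nabla u(\cdot,t)\|_{L^\infty}\,dt
\ge\frac{K_{n-1}\tau_n}{32}=\frac{K_{n-1}^{1/2}}{32},
\]
which tends to infinity with $n$. This proves the third assertion.
\end{proof}

\begin{remark}
The growth of the vorticity can also be read off from \eqref{w}. For $n>n_0$ and
$t\in I_{n+1}$, consider the point with $y=(0,\frac\pi2,\frac\pi2)$ in the
variables of the $n$-th layer. It lies in $Q_n\setminus Q_{n+1}$, where the
earlier layers are curl-free and the later ones vanish. At this point
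\[
\p_2u_3-\p_3u_2=\sigma_n\Big(\frac{L_3}{L_2}+\frac{L_2}{L_3}\Big)\ge\frac{K_n}{4}.
\]
As $K_n\tau_{n+1}\to\infty$, both $\|\nabla\times u(\cdot,t)\|_{L^\infty}$ and
its time integral tend to infinity as $t\to1$.
\end{remark}

\begin{thebibliography}{99}

\bibitem{AB1} L. Alp\"oge and T. Buckmaster, \emph{Blowup for the Boussinesq
equations with smooth forcing}, preprint (2026),
\texttt{cims.nyu.edu/\textasciitilde tristanb/boussinesq.pdf}.

\bibitem{AB2} L. Alp\"oge and T. Buckmaster, \emph{Blowup for the Euler equations
with smooth forcing}, preprint (2026),
\texttt{cims.nyu.edu/\textasciitilde tristanb/euler.pdf}.

\bibitem{ABC} L. Alp\"oge, T. Buckmaster and M. P. Coiculescu, \emph{Finite-time
singularity formation for the three-dimensional Euler equations},
arXiv:2611.26772.

\bibitem{BKM} J. T. Beale, T. Kato and A. Majda, \emph{Remarks on the breakdown
of smooth solutions for the 3-D Euler equations}, Comm. Math. Phys. 94 (1984),
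61--66.

\bibitem{CH} J. Chen and T. Y. Hou, \emph{Stable nearly self-similar blowup of
the 2D Boussinesq and 3D Euler equations with smooth data I, II},
arXiv:2210.07191 and arXiv:2305.05660.

\bibitem{CFM} D. C\'ordoba, J. A. Fuentes-Mesa and L. Mart\'inez-Zoroa, \emph{A
gentle introduction to the vortex layer cascade method: finite-time blow-up for
the forced De Gregorio equation}, arXiv:2611.37585.

\bibitem{CLM} D. C\'ordoba, A. La\'in-Sanclemente and L. Mart\'inez-Zoroa,
\emph{Finite-time singularity via multi-layer degenerate pendula for the 2D
Boussinesq equation with uniform $C^{1,\sqrt{4/3}-1-\epsilon}\cap L^2$ force},
preprint (2025).

\bibitem{CM} D. C\'ordoba and L. Mart\'inez-Zoroa, \emph{Blow-up for the
incompressible 3D-Euler equations with uniform $C^{1,\frac12-\epsilon}\cap L^2$
force}, arXiv:2309.08495.

\bibitem{CMipm} D. C\'ordoba and L. Mart\'inez-Zoroa, \emph{Finite time
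singularities of smooth solutions for the 2D incompressible porous media (IPM)
equation with a smooth source}, arXiv:2410.22920.

\bibitem{CMZ1} D. C\'ordoba, L. Mart\'inez-Zoroa and F. Zheng, \emph{Finite time
singularities to the 3D incompressible Euler equations for solutions in
$C^\infty(\R^3\setminus\{0\})\cap C^{1,\alpha}\cap L^2$}, Ann. PDE 11 (2025), 19.

\bibitem{CMZ2} D. C\'ordoba, L. Mart\'inez-Zoroa and F. Zheng, \emph{Finite time
blow-up for the hypodissipative Navier Stokes equations with a force in
$L^1_tC^{1,\epsilon}_x\cap L^\infty_tL^2_x$}, Arch. Ration. Mech. Anal. 250
(2026), 38.

\bibitem{CC} A. D. D. Craik and W. O. Criminale, \emph{Evolution of wavelike
disturbances in shear flows: a class of exact solutions of the Navier--Stokes
equations}, Proc. Roy. Soc. London Ser. A 406 (1986), 13--26.

\bibitem{E} T. M. Elgindi, \emph{Finite-time singularity formation for
$C^{1,\alpha}$ solutions to the incompressible Euler equations on $\R^3$}, Ann.
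of Math. 194 (2021), 647--727.

\bibitem{EGM} T. M. Elgindi, T.-E. Ghoul and N. Masmoudi, \emph{On the stability
of self-similar blow-up for $C^{1,\alpha}$ solutions to the incompressible Euler
equations on $\R^3$}, Camb. J. Math. 9 (2021), 1035--1075.

\bibitem{L} A. La\'in-Sanclemente, \emph{Notes for a seminar on vortex layer
cascades}, arXiv:2611.32419.

\bibitem{MB} A. J. Majda and A. L. Bertozzi, \emph{Vorticity and Incompressible
Flow}, Cambridge University Press, 2002.

\bibitem{O} OpenAI, \emph{Finite time blowup for the Euler equation}, preprint
(2026).

\bibitem{SWZ} F. Shao, D. Wei and Z. Zhang, \emph{Finite-time blow-up for
axisymmetric Euler equations with swirl}, arXiv:2612.10322.

\bibitem{Z} F. Zheng, \emph{Finite-time blowup of the Euler equation without
forcing}, arXiv:2610.02509.

\end{thebibliography}

\end{document}
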